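# Near-Optimal Regret of Multi-Stage Bandit Systems without Communication

Claude

*Autonomous unpublished manuscript*

## Abstract

We study systems in which a job passes through several independent agents. Each agent chooses the next hop and observes only the end-to-end cost, which is set by an adversary. For trees with $L$ stages, the best known regret bound is $O(T^{L/(L+1)})$, and a natural class of policies is known to suffer regret $\Omega(T^{(L-1)/L})$. We show that the optimal exponent is $1/2$ at every depth. A simple local rule has regret $\tilde O(\sqrt{NT})$ with high probability against an adaptive adversary, where $N$ is the number of routes. It uses no messages and no shared randomness. On every tree, it matches the best centralized learner up to logarithmic factors. The same bound holds on all acyclic networks, and we prove that the number of routes cannot be replaced by a polynomial in the number of links. Hence, decentralization is almost free on trees, but it can be exponentially costly once routes merge.

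## 1 Introduction

Many decisions are made in stages by different agents. A device chooses a server and the server chooses a model, or a packet is forwarded by a sequence of routers. An agent typically learns the final cost of the jobs it has handled, but not what later agents did with them. This couples their learning problems. A successor may look bad only because it has received too few jobs to learn, and avoiding it keeps it that way.

Hou [1] formalized this problem for trees with adversarial costs. His algorithm $\epsilon$-EXP3 attaches to each job the probability that it reaches the next agent. It has regret $O(LD\,T^{L/(L+1)})$ on trees of depth $L$ and degree $D$. He also proved a lower bound of $\Omega(T^{(L-1)/L})$ for a class of policies that are told the expected costs of their children in advance, which suggests that the exponent must approach one as the depth grows. Sublinear adversarial regret for related leader–follower hierarchies is shown in [2]. Square-root regret is known if the costs are stochastic [3], if a master passes importance-weighted feedback to stable base learners [4], or if one learner chooses the whole route. In the last case, introduced in [5], the regret is $\tilde O(\sqrt{|E|T\log N})$ on a network with $|E|$ links and $N$ routes [6]. To our knowledge, the optimal rate for independent agents and adversarial costs has remained open.

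In this paper, we determine this rate on trees up to logarithmic factors. We present a rule that exchanges nothing beyond the end-to-end cost and has expected regret $O(\sqrt{NT\log N}\log^2T)$, with no further dependence on the depth. The guarantee extends to all acyclic networks. We then construct networks with $O(k)$ links and about $2^{k+2}$ routes on which every protocol without communication has regret $\Omega(\min\{T/k^3,\sqrt{NT}\})$.

The rule builds on several earlier ideas. Waiting times replace inverse probabilities in geometric resampling [7]. Recent algorithms for adversarial Markov decision processes use later visits to evaluate earlier actions [8, 9], with a single learner that sees whole trajectories. Exploration bonuses that grow with the time since an action was tried appear in [10]. Bonuses inversely proportional to a probability go back to [11], and their use to pay for the regret of starved learners is developed in [4, 12]. Scaling a bonus by the number of downstream choices is done for stochastic costs in [3]. Our analysis shows how to obtain these effects at any depth when no agent knows how likely it is to be reached.

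## 2 Definitions and background

A *network* is a finite directed acyclic multigraph with link set $E$, a source $s$ and a sink $z$. A *route* is a path from $s$ to $z$, and every node lies on some route. Nodes other than $z$ are *routers*. A router $u$ has a set $E_u$ of $d_u$ outgoing links. Routers with one outgoing link make no decisions and can be bypassed, so we assume $d_u\ge2$.

We denote by $n_u$ the number of paths from $u$ to $z$. For a link $e$ with head $v$, we write $n_e=n_v$. The number of routes is $N=n_s$. A *tree* with $N$ leaves, as in [1], becomes a network when we identify its leaves with $z$ and put the cost of each leaf on the link entering it.

In each round $t=1,\dots,T$, where $T\ge 2$, the adversary chooses nonnegative link costs $\ell_t$ such that $\ell_t(P)=\sum_{e\in P}\ell_t(e)\le1$ for every route $P$. The adversary is *adaptive*: it knows the protocol and all earlier rounds, and it may randomize. A job then starts at $s$, and each router that receives it chooses an outgoing link. This produces a route $P_t$. The routers on $P_t$ observe $c_t=\ell_t(P_t)$, and the others observe nothing.

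**Definition 2.1.** The *view* of a router lists the earlier rounds in which it received a job, together with the links it chose and the costs it observed. A protocol is *silent* if in each round the routers draw their links independently, each from a distribution determined by $t$ and its own view.

By Kuhn's theorem, letting a router remember its own earlier coins adds no generality. The *regret* and the *pseudo-regret* are
$$R_T=\max_P\sum_{t=1}^T\big(c_t-\ell_t(P)\big),\qquad \bar R_T=\max_P\,\mathbb E\sum_{t=1}^T\big(c_t-\ell_t(P)\big)\le\mathbb E R_T .$$

## 3 Hedge with aging scores

Each router keeps a score for each outgoing link and runs Hedge [13] on these scores. The score of a link is the last cost observed on it, minus a multiple of the time since that observation. For a confidence parameter $\delta\in(0,1)$, set
$$\Lambda=4\ln\frac T\delta,\qquad \beta=110\Lambda^2\sqrt{\frac{\ln N}{NT}},\qquad \eta=\frac{\beta}{(110\Lambda^2)^2},\qquad \beta_e=(5n_e-3)\beta .$$

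> **Algorithm 1: Aging Hedge at router $u$**
>
> 1. For all $e\in E_u$, set $h_1(e)=0$ and $p_1(e)\propto n_e$.
> 2. If a job arrives in round $t$, forward it on a link drawn from $p_t$ and observe $c_t$.
> 3. After every round, with or without a job, update all $e\in E_u$:
> $$p_{t+1}(e)\propto p_t(e)\exp(-\eta h_t(e)),\qquad h_{t+1}(e)=\begin{cases}c_t-\beta_e&\text{if the job used }e,\\ h_t(e)-\beta_e&\text{otherwise.}\end{cases}$$

Scores decrease linearly between jobs, so the idle updates have a closed form. A router needs $O(d_u)$ operations per job.

Informally, a link used with probability $q$ has age about $1/q$, so its score includes a bonus of about $\beta_e/q$. A router therefore explores more when it is visited less. This places the algorithm outside the class covered by the lower bound of [1], in which forwarding probabilities depend only on differences of expected costs.

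Besides $\beta$ and $\eta$, a router needs only the static numbers $n_e$ of its own links. These need not be exact. Our proofs hold for any positive integers with $n_z=1$ and $n_u\ge\sum_{e\in E_u}n_e$, with $N=n_s$. On a tree of depth $L$ and degree $D$, a router at depth $j$ may be assigned $D^{L-j}$. Remark 5.2 shows that some information of this kind is necessary.

## 4 Formal analysis

We fix a path from the source and compare its true advantage with the advantage indicated by the scores. The difference is the conditional mean of a variable whose sum over time almost telescopes. The bonuses cancel along the path and leave a surplus at each router, which covers the remaining errors. The result is a single inequality for the probability of the path. We use it twice: first to show that no link is starved, and then to bound the regret. All omitted proofs are in the appendix.

### 4.1 Notation and definitions

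We will prove $R_T\le8\beta NT$. This is trivial if $5\beta N>1$, so the lemmas assume $5\beta N\le1$. Then $8N\le T$ and $1/T\le\beta\le1/10$. With $H=41\Lambda$, it follows that
$$\Lambda\ge\max\{2,\ \ln(8N/\beta),\ 1+3\ln N\},\qquad \eta H\Lambda\le\tfrac1{100},\qquad 4\eta H^2\Lambda\le\tfrac\beta3. \tag{1}$$

We write $\mathbb E_t$ for the expectation given $\ell_t$ and all earlier rounds. Under this conditioning, $q_t(x)$ is the probability that the job passes through a node, link or path $x$. We denote by $V_t(u)$ the expected cost from $u$ to $z$, and by $I_t(e)$ the indicator of $e\in P_t$. Note that always $h_t(e)\le1$.

**Definition 4.1.** Round $t$ is *regular* if $q_t(e)\ge\beta n_e/8$ and $h_t(e)\ge1-H$ for every link $e$. We denote by $\tau$ the first round that is not regular, with $\tau=T+1$ if there is none.

In a regular round, also $q_t(u)\ge\beta n_u/8$ for every router $u$.

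A *prefix* is a path $P=(e_1,\dots,e_m)$ with $m\ge1$, where $e_i$ leads from $u_i$ to $u_{i+1}$ and $u_1=s$. The prefixes form a tree with at most $N$ leaves and no unary nodes. So there are fewer than $2N$ prefixes, and fewer than $2N$ links. The *true* and *indicated advantages* of $P$ are
$$A_t=V_t(s)-\ell_t(P)-V_t(u_{m+1})\in[-1,1],\qquad \hat A_t=\sum_{i=1}^m\Big(\sum_{e\in E_{u_i}}p_t(e)h_t(e)-h_t(e_i)\Big).$$
For $e\in E_{u_i}$ with $i\le m$, let
$$w_t(e)=\frac1{q_t(u_i)}-\frac{\mathbf 1[e=e_i]}{q_t(e_i)},$$
and let $w_t(e)=0$ on all other links. Finally, define
$$X_t=\sum_e w_t(e)I_t(e)\big(c_t-h_t(e)\big),\qquad S_t=\sum_{i=1}^m\Big(\frac{d_{u_i}}{q_t(u_i)}+\frac1{q_t(e_i)}\Big).$$
Clearly $\sum_e|w_t(e)|\le S_t$ and $m\le S_t$. These quantities depend on $P$ and are used only in the analysis.

### 4.2 A single round

We first show that the probabilities of reaching nodes and links change slowly, however deep they lie.

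**Lemma 4.2.** *If round $t$ is regular, then for every router or link $x$,*
$$\left|\frac1{q_{t+1}(x)}-\frac1{q_t(x)}\right|\le\frac{4\eta H\Lambda}{q_t(x)} .$$

The next lemma explains the choice of $\beta_e$. The bonus of a link exceeds the average bonus granted by the next router, and these differences provide the surplus $\beta S_t$.

**Lemma 4.3.** *For every prefix and every round,*
$$\sum_e w_t(e)\beta_e\le5\beta N-\beta S_t-\frac{\beta n_{e_m}}{q_t(e_m)} .$$
*If the round is regular, then also $S_t\le8\Lambda/\beta$.*

The variable $X_t$ estimates the error of the scores, and its second moment is controlled by the same sum $S_t$.

**Lemma 4.4.** *For every prefix, $\mathbb E_tX_t=A_t-\hat A_t$. If round $t$ is regular, then $|X_t|\le8H\Lambda/\beta$ and $\mathbb E_tX_t^2\le2H^2\Lambda S_t$.*

### 4.3 Intervals of rounds

The update of the scores gives a second expression for $X_t$:
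$$X_t=\sum_e w_t(e)\big(h_{t+1}(e)-h_t(e)+\beta_e\big). \tag{2}$$
Since the weights change slowly, the differences of the scores almost cancel over time. A score may thus be far from the current cost in every round, while its accumulated error stays small.

**Lemma 4.5.** *With probability at least $1-2NT^2\exp(-\Lambda)$, for all prefixes $P$ and all $1\le a\le b<\tau$,*
$$\ln\frac{q_{b+1}(P)}{q_a(P)}\ \ge\ \eta\sum_{t=a}^b\Big(A_t+\frac{\beta n_{e_m}}{q_t(e_m)}-5\beta N\Big)-1. \tag{3}$$

If a link is rarely used, the summand in (3) is nonnegative for every prefix that ends in it. Its probability then cannot fall much further.

**Lemma 4.6.** *With probability at least $1-4NT^2\exp(-\Lambda)$, the conclusion of Lemma 4.5 holds and $\tau=T+1$.*

### 4.4 Regret of the whole system

Applying (3) to complete routes and the whole horizon gives the main theorem.

**Theorem 4.7.** *Suppose that all routers in a network with $N$ routes run Aging Hedge. Then against any adaptive adversary, with probability at least $1-\delta$,*
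$$R_T\le880\,\Lambda^2\sqrt{NT\ln N},\qquad\text{where }\Lambda=4\ln(T/\delta).$$

Choosing $\delta=1/T$ gives $\mathbb E R_T=O(\sqrt{NT\log N}\log^2T)$. The theorem also extends the square-root regret of hierarchical bandits [3] from stochastic to adversarial costs.

**Corollary 4.8.** *Let $L$ agents with $K_1,\dots,K_L\ge2$ actions move in a fixed order. Each sees the actions of its predecessors and a common cost in $[0,1]$, which is an adversarial function of the joint action. Without communication, they can achieve expected regret $\tilde O(\sqrt{K_1\cdots K_LT})$.*

Indeed, the sequences of actions form a tree, and each agent runs one copy of Algorithm 1 for each sequence it may see.

## 5 Lower bounds

### 5.1 Trees

For every algorithm for the $N$-armed bandit problem, some distribution over cost sequences forces expected regret at least $\frac1{20}\min\{T,\sqrt{NT}\}$ [11, Theorem 5.1]. The leaf costs of a tree are unconstrained, and a single learner can simulate any protocol. Together with Theorem 4.7, this settles the rate on trees.

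**Corollary 5.1.** *On every tree with $N$ leaves, the minimax expected regret of silent protocols is $\tilde\Theta(\min\{T,\sqrt{NT}\})$. Unlimited communication improves it by at most logarithmic factors.*

**Remark 5.2.** This fails if the routers know nothing about the sizes of their children's subtrees. Take routers $u_1,\dots,u_{k+1}$. For $i\le k$, the children of $u_i$ are $u_{i+1}$ and a router with two leaves, in a uniformly random order. The router $u_{k+1}$ has two leaves of cost 0, and all other leaves cost 1.

Until a job reaches $u_{k+1}$, the run coincides with one in which all costs are 1. In that run, the choices of $u_1,\dots,u_i$ are independent of the order at $u_i$, so each job reaches $u_{k+1}$ with probability $2^{-k}$. Hence, for $T\le2^{k-1}$, some order forces expected regret at least $T/2$, although $N=2k+2$.

### 5.2 Networks with merging routes

If routes merge, $N$ may be exponential in $|E|$. A centralized learner avoids the dependence on $\sqrt N$, but silent routers in general cannot.

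**Theorem 5.3.** *For every $k\ge1$, there is a network with $6k+2$ links and $N=2^{k+2}-2$ routes with the following property. For every $T$ and every silent protocol, even one designed for this network, some adaptive adversary forces*
$$\bar R_T\ge\frac1{960}\min\Big\{\frac T{k^3},\ \sqrt{NT}\Big\}.$$

On the same network, the centralized algorithm of [6] has regret $\tilde O(k\sqrt T)$. Taking $T=N$ shows that silent protocols admit no general bound of the form $\mathrm{poly}(|E|)\,T^{1-c}$ with $c>0$.

The network has $k$ stages, each offering a cheap and an expensive way to continue. The adversary centers the costs at each router under that router's current distribution. Earlier routers then cannot tell which way is cheap. As a result, either the expensive links are chosen too often, or the last router is starved in many rounds.

## 6 Conclusion

Multi-stage systems with end-to-end bandit feedback admit square-root regret at every depth. On trees, a rule that remembers the last cost and the age of each link is as good as a centralized learner, up to logarithmic factors. On general networks, its dependence on the number of routes is necessary in the worst case.

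We did not optimize the constants or the logarithms. Theorem 5.3 uses both the adaptivity of the adversary and the absence of shared randomness. We leave open the rate on networks with merging routes when either assumption is dropped, as well as the exact rate for each individual network.

## Appendix

**Proof of Lemma 4.2.** Let $\kappa=\eta H$. For $e\in E_u$,
$$\frac{p_t(e)}{p_{t+1}(e)}=\sum_{e'\in E_u}p_t(e')\exp\big(\eta(h_t(e)-h_t(e'))\big).$$
The exponent is zero for $e'=e$ and lies in $[-\kappa,\kappa]$ otherwise. The ratio is therefore at least $\exp(-\kappa(1-p_t(e)))$ by Jensen's inequality, and at most $1+2\kappa(1-p_t(e))$. Since $1-p\le\ln(1/p)$, multiplying along a route $P$ gives
$$q_t(P)^{2\kappa}\le\frac{q_{t+1}(P)}{q_t(P)}\le q_t(P)^{-2\kappa}.$$
There are at most $N$ routes through $x$, so regularity and (1) give
$$\mathbb E_t\Big[\frac1{q_t(P_t)}\,\Big|\,x\in P_t\Big]\le\frac N{q_t(x)}\le\exp(\Lambda). \tag{4}$$
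The ratio $q_{t+1}(x)/q_t(x)$ is the mean of $q_{t+1}(P)/q_t(P)$ under the same conditional distribution of routes. The function $y^{2\kappa}$ is concave and $y^{-2\kappa}$ is convex. By Jensen's inequality and (4), this ratio lies between $\exp(-2\kappa\Lambda)$ and $\exp(2\kappa\Lambda)$. Hence $|q_t(x)/q_{t+1}(x)-1|\le4\kappa\Lambda$. ∎

**Proof of Lemma 4.3.** For every router $u$, we have
$$\sum_{e\in E_u}\beta_e+\beta d_u\le\beta(5n_u-2d_u)\le\beta(5n_u-4).$$
Also $\beta_{e_i}-\beta=\beta(5n_{u_{i+1}}-4)$. Therefore
$$\sum_e w_t(e)\beta_e+\beta S_t\le\beta\sum_{i=1}^m\Big(\frac{5n_{u_i}-4}{q_t(u_i)}-\frac{5n_{u_{i+1}}-4}{q_t(e_i)}\Big).$$
Since $q_t(u_{i+1})\ge q_t(e_i)$, each negative term absorbs the next positive one. The first positive term is at most $5N$. The last negative term has absolute value at least $n_{e_m}/q_t(e_m)$. This proves the first claim.

For the second claim, note that $d_{u_i}\le2(d_{u_i}-1)\le2(n_{u_i}-n_{u_{i+1}})$. Thus
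$$\sum_i\frac{d_{u_i}}{n_{u_i}}\le2\sum_i\ln\frac{n_{u_i}}{n_{u_{i+1}}}\le2\ln N.$$
The numbers $n_{e_i}$ are distinct integers in $[1,N]$, so $\sum_i1/n_{e_i}\le1+\ln N$. In a regular round, this gives $S_t\le\frac8\beta(1+3\ln N)\le8\Lambda/\beta$. ∎

**Proof of Lemma 4.4.** The first claim is a standard telescoping of conditional costs, also used in [6]. Let $Q_t(e)=\mathbb E_t[c_t\mid e\in P_t]$. The routers draw independently, so for a link $e$ from $u$ to $v$,
$$Q_t(e)=U_t(u)+\ell_t(e)+V_t(v),$$
where $U_t(u)$ is the expected cost before $u$ given that $u$ is visited. Using $q_t(e)=q_t(u)p_t(e)$, we get
$$\begin{aligned}\mathbb E_tX_t&=\sum_i\Big(\sum_{e\in E_{u_i}}p_t(e)Q_t(e)-Q_t(e_i)\Big)-\hat A_t\\&=\sum_i\big(V_t(u_i)-\ell_t(e_i)-V_t(u_{i+1})\big)-\hat A_t=A_t-\hat A_t.\end{aligned}$$

Now let $t$ be regular. Then $|c_t-h_t(e)|\le H$, so $|X_t|\le HS_t\le8H\Lambda/\beta$. Let $J_i$ indicate that the job visits $u_i$ and leaves it by a link other than $e_i$. Then $|X_t|\le H(Y+Z)$, where
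$$Y=\sum_i\frac{1-p_t(e_i)}{q_t(e_i)}I_t(e_i),\qquad Z=\sum_i\frac{J_i}{q_t(u_i)}.$$
By the Cauchy–Schwarz inequality and $(1-p)^2\le\ln(1/p)$,
$$Y^2\le\ln\frac1{q_t(P_t)}\cdot\sum_i\frac{I_t(e_i)}{q_t(e_i)^2}.$$
By (4) and Jensen's inequality, the logarithm has mean at most $\Lambda$ given $e_i\in P_t$. Hence $\mathbb E_tY^2\le\Lambda\sum_i1/q_t(e_i)$.

To bound $Z$, extend $P$ to a route $P'$. The common nodes of $P'$ and $P_t$ occur in the same order on both routes and cut them into corresponding segments. Each $i$ with $J_i=1$ starts a segment on which they differ. Choosing between the two routes on each such segment produces $2^{\sum_iJ_i}$ distinct routes. Thus $\sum_iJ_i\le\log_2N\le\Lambda$.

The Cauchy–Schwarz inequality now gives $Z^2\le\Lambda\sum_iJ_i/q_t(u_i)^2$, so $\mathbb E_tZ^2\le\Lambda\sum_i1/q_t(u_i)$. Altogether,
$$\mathbb E_tX_t^2\le2H^2(\mathbb E_tY^2+\mathbb E_tZ^2)\le2H^2\Lambda S_t. \qquad ∎$$

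**Proof of Lemma 4.5.** Fix $P$ and $a\le b\le T$. All sums over $t$ run from $a$ to $b$ unless indicated otherwise. We bound three errors, each using a third of the surplus from Lemma 4.3.

*Sampling error.* Let $\lambda=\beta/(6H^2\Lambda)$ and $\tilde X_t=X_t\mathbf 1[t<\tau]$. The indicator is determined before the job of round $t$ is sent, and $|\lambda\tilde X_t|\le1$ by Lemma 4.4. Since $\exp(y)\le1+y+y^2$ for $|y|\le1$,
$$\mathbb E_t\exp\big(\lambda\mathbb E_t\tilde X_t-\lambda\tilde X_t-\lambda^2\mathbb E_t\tilde X_t^2\big)\le1.$$
We apply Markov's inequality to the product of these variables over $t$ and use Lemma 4.4. Except with probability $\exp(-\Lambda)$, if $b<\tau$ then
$$\sum_t(A_t-\hat A_t)\le\sum_tX_t+\frac\beta3\sum_tS_t+\frac{6H^2\Lambda^2}\beta. \tag{5}$$
There are at most $2NT^2$ choices of $P$, $a$ and $b$, which gives the stated probability. The rest of the proof is deterministic and assumes $b<\tau$.

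*Error from old scores.* For $a\le t\le b+1$, we have $|h_t(e)|\le H$. For $t=b+1$, this uses $\beta_e\le1$. Summation by parts gives, for each link,
$$\sum_tw_t(h_{t+1}-h_t)=w_bh_{b+1}-w_ah_a+\sum_{t=a}^{b-1}(w_t-w_{t+1})h_{t+1}.$$
Summed over the links, the two boundary terms are at most $H(S_a+S_b)\le16H\Lambda/\beta$. Lemma 4.2 gives $\sum_e|w_t(e)-w_{t+1}(e)|\le4\eta H\Lambda S_t$. By (1), the remaining terms sum to at most $\frac\beta3\sum_tS_t$. Combining this with (2) and Lemma 4.3, we obtain
$$\sum_tX_t\le\sum_t\Big(5\beta N-\frac{\beta n_{e_m}}{q_t(e_m)}-\frac{2\beta}3S_t\Big)+\frac{16H\Lambda}\beta. \tag{6}$$

*Error of Hedge.* In a regular round, the scores lie in an interval of length $H$. Hoeffding's lemma gives
$$\ln\frac{p_{t+1}(e_i)}{p_t(e_i)}\ge\eta\Big(\sum_{e\in E_{u_i}}p_t(e)h_t(e)-h_t(e_i)\Big)-\frac{\eta^2H^2}8.$$
We sum over $i$ and $t$, using $m\le S_t$ and $\eta H^2/8\le\beta/3$:
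$$\ln\frac{q_{b+1}(P)}{q_a(P)}\ge\eta\sum_t\Big(\hat A_t-\frac\beta3S_t\Big). \tag{7}$$

When we substitute (5) and (6) into (7), the terms with $S_t$ cancel. The constant terms satisfy
$$\frac{6H^2\Lambda^2+16H\Lambda}\beta=\frac{10086\Lambda^4+656\Lambda^2}\beta\le\frac{12100\Lambda^4}\beta=\frac1\eta,$$
which proves (3). ∎

**Proof of Lemma 4.6.** Let $g_e=\lceil8\Lambda/(\beta n_e)\rceil$. The probability that $g_e$ given consecutive rounds are all regular and none of them uses $e$ is at most $(1-\beta n_e/8)^{g_e}\le\exp(-\Lambda)$. Except with probability $2NT\exp(-\Lambda)$, there is no such run for any link. Assume this and the conclusion of Lemma 4.5, and suppose that $\tau\le T$. We show that every link $e$ satisfies both conditions of Definition 4.1 in round $\tau$, which is a contradiction.

The run of rounds without $e$ immediately before $\tau$ has length at most $g_e-1$. Hence
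$$h_\tau(e)\ge-\beta_eg_e\ge-40\Lambda-1\ge1-H.$$

Next, $q_1(e)\ge n_e/N\ge5\beta n_e$. In particular, round 1 is regular, and there is a last round $a<\tau$ with $q_a(e)>\beta n_e/2$. Apply (3) with $b=\tau-1$ to any prefix $P$ that ends in $e$. The summand for $t=a$ is at least $-2$. Each later summand is at least $-1+2-1=0$. Therefore
$$q_\tau(P)\ge\exp(-1-2\eta)\,q_a(P)\ge q_a(P)/4.$$
Summing over these prefixes gives $q_\tau(e)\ge q_a(e)/4>\beta n_e/8$. ∎

**Proof of Theorem 4.7.** The claimed bound equals $8\beta NT$, so we may assume $5\beta N\le1$. On the event of Lemma 4.6, apply (3) to any route $P$ with $a=1$ and $b=T$. Here $A_t=V_t(s)-\ell_t(P)$, $q_1(P)\ge1/N$ and $q_{T+1}(P)\le1$. Since $(\ln N)/\eta=\beta NT$ and $N\ge2$,
$$\sum_t\big(V_t(s)-\ell_t(P)\big)\le\frac{1+\ln N}\eta+5\beta NT\le7.5\,\beta NT.$$
By the Azuma–Hoeffding inequality, except with probability $\exp(-\Lambda)$,
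$$\sum_t\big(c_t-V_t(s)\big)\le\sqrt{T\Lambda/2}\le\beta NT/2.$$
The total probability of failure is at most $(4NT^2+1)(\delta/T)^4\le\delta$. ∎

**Proof of Theorem 5.3.**

*The network.* Stage $i\in\{1,\dots,k\}$ has routers $u_i$, $v_{i,0}$ and $v_{i,1}$, where $u_1=s$. Two *entry* links lead from $u_i$ to $v_{i,0}$ and $v_{i,1}$. Each $v_{i,j}$ has a *continuing* link to $u_{i+1}$ and an *exit* link to $z$. Stage $k+1$ consists of two links $f_+$ and $f_-$ from $u_{k+1}$ to $z$. There are $6k+2$ links. From $n_{u_{k+1}}=2$ and $n_{u_i}=2(n_{u_{i+1}}+1)$, we get $N=2^{k+2}-2$.

*The adversaries.* Fix a silent protocol and let $\epsilon=\frac1{60}\min\{1,\sqrt{2^k/T}\}$. We define an adversary for each $\theta\in\{0,1\}^k$ and each sign $\sigma=\pm1$. The router $v_{i,\theta_i}$ is called *open* and $v_{i,1-\theta_i}$ is called *blocked*. From the views of the routers, the adversary computes the following probabilities for round $t$:

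- $x_{t,i}$, that $u_i$ chooses the open router if it receives the job;
- $y_{t,i}$, that the blocked router of stage $i$ continues if it receives the job;
- $r_t$, that $u_{k+1}$ chooses $f_+$ if it receives the job;
- $\rho_t$, that the job reaches $u_{k+1}$.

Round $t$ is *quiet* if $\rho_t\le12\cdot2^{-k}$. The adversary assigns a bias $\Delta_t(e)$ to each link. At the blocked router of stage $i$, the continuing link has bias $(1-y_{t,i})/(4k)$ and the exit link has bias $-y_{t,i}/(4k)$. In quiet rounds,
$$\Delta_t(f_+)=-\sigma\epsilon(1-r_t),\qquad \Delta_t(f_-)=\sigma\epsilon r_t.$$
All other biases are zero. At every router, the bias has mean zero under that router's current distribution.

To turn the biases into costs, let $C_i$ for $i\le k$ consist of the exit links of stages $1,\dots,i$ and the continuing links of stage $i$. Let $C_{k+1}$ consist of all exit links together with $f_+$ and $f_-$. Every route contains exactly one link of each $C_i$.

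In each round, the adversary draws an index $i$ with probability $\pi_i$, where $\pi_i=1/(2k)$ for $i\le k$ and $\pi_{k+1}=1/2$. A link $e\in C_i$ gets cost 1 with probability $\frac12+\Delta_t(e)/\pi_i\in[0,1]$ if it belongs to stage $i$, and with probability $\frac12$ otherwise. All remaining costs are 0. The cost of any route $P$ is then a Bernoulli variable with mean $\frac12+\Delta_t(P)$. Since the biases are centered, we obtain the following property.

> (∗) Given $\theta$, the earlier rounds and an initial part $P'$ of $P_t$, the cost $c_t$ is a Bernoulli variable with mean $\frac12+\Delta_t(P')$.

In particular, $\mathbb Ec_t=\frac12$, and the expected regret against a route $P$ is $-\mathbb E\sum_t\Delta_t(P)$.

Let $R$ be the largest pseudo-regret against these adversaries. If $R>T/(32k^3)$, we are done, so assume otherwise. From now on, $\theta$ is uniformly random. Steps 1 and 2 hold for either fixed $\sigma$.

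*Step 1: blocked routers rarely continue.* Consider the route that passes through open routers to $u_i$ and then exits through the blocked router of stage $i$. Its bias is $-y_{t,i}/(4k)$, so $\mathbb E\sum_ty_{t,i}\le4kR$. By Markov's inequality,
$$\sum_t\Pr\Big[y_{t,i}>\frac1{2k}\text{ for some }i\Big]\le8k^3R\le\frac T4. \tag{8}$$

*Step 2: many rounds are quiet.* Fix $i\le k$. The *record* of round $t$ consists of $c_t$ and the part of $P_t$ up to and including its entry link of stage $i$. If the job exits earlier, the record contains all of $P_t$. The records determine the views of $u_i$ and of all routers in earlier stages, and hence their distributions.

The bias of the recorded part involves only stages before $i$. By (∗), the distribution of the next record, given $\theta$ and the whole past, depends only on the earlier records and on $\theta_1,\dots,\theta_{i-1}$. By induction on $t$, the bit $\theta_i$ is independent of the records and $\theta_1,\dots,\theta_{i-1}$ taken together.

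These variables determine $x_{t,1},\dots,x_{t,i-1}$ and the distribution used by $u_i$. Hence $\mathbb E[x_{t,i}\mid x_{t,1},\dots,x_{t,i-1}]=\frac12$, and
$$\mathbb E\prod_{i=1}^k\Big(x_{t,i}+\frac1{2k}\Big)=2^{-k}\Big(1+\frac1k\Big)^k\le3\cdot2^{-k}.$$
The product exceeds $12\cdot2^{-k}$ with probability at most $\frac14$. Also $\rho_t\le\prod_i(x_{t,i}+y_{t,i})$. Together with (8), this shows that the expected number of quiet rounds is at least $T/2$.

*Step 3: the sign cannot be learned.* Let $\mathbb P_+$ and $\mathbb P_-$ be the distributions of $(\theta,(P_t,c_t)_{t\le T})$ for the two signs. Whether a round is quiet, and the value of $r_t$, are the same functions of the past under both.

Given the past, the two distributions differ only in the cost of a job that reaches $u_{k+1}$ in a quiet round. There the two means differ by at most $2\epsilon$ and lie in $[\frac12-\epsilon,\frac34+\epsilon]\subset[\frac18,\frac78]$. The divergence between Bernoulli distributions with means $\mu$ and $\nu$ is at most $(\mu-\nu)^2/(\nu(1-\nu))$, which here is at most $37\epsilon^2$. The chain rule gives
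$$\mathrm{KL}(\mathbb P_+\,\|\,\mathbb P_-)\le37\epsilon^2\cdot12\cdot2^{-k}T\le\tfrac18 .$$
By Pinsker's inequality, the total variation distance is at most $\frac14$.

Under the sign $\sigma$, compare with the route that passes through all open routers and ends in $f_\sigma$. Adding the two expected regrets, we get
$$2R\ge\epsilon\,\mathbb E_+\sum_{t\text{ quiet}}(1-r_t)+\epsilon\,\mathbb E_-\sum_{t\text{ quiet}}r_t\ge\epsilon\Big(\mathbb E_+\sum_{t\text{ quiet}}1-\frac T4\Big)\ge\frac{\epsilon T}4 .$$
Thus $R\ge\frac1{480}\min\{T,\sqrt{2^kT}\}$, and $2^k\ge N/4$ completes the proof. ∎
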